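\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Se}{\mathsf{S}}
\newcommand{\WG}{\mathsf{W}_{\mathsf{G}}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Prj}{\mathsf{Prj}}
\newcommand{\Flat}{\mathsf{Flat}}
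\newcommand{\Cot}{\mathsf{Cot}}
\newcommand{\lMod}[1]{{}_{#1}\mathsf{Mod}}
\newcommand{\rMod}[1]{\mathsf{Mod}_{#1}}
\newcommand{\pr}{\mathbf{p}}
\newcommand{\hH}{\mathbb{H}_1^{[q]}}
\newcommand{\cH}{\mathbb{H}^1_{[q]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Flat models on arbitrary diagram categories]{Flat models on arbitrary diagram categories via Ding projective objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian model structure, Ding projective object, Vop\v{e}nka's principle, localizing subcategory, Q-shaped derived category.}
\subjclass[2020]{18G25; 18A25; 18G80; 03E55}

\begin{abstract}
Di, Li, Liang and Ma attach a flat model structure to each set of PGF objects in certain diagram categories. We show that no hypothesis on the index category is needed, that the admissible Gorenstein projective generators are exactly the Ding projective ones, and that every flat model structure comes from a class of such objects. The construction works for all proper classes under the weak Vop\v{e}nka principle. It fails for a class of chain complexes over a free algebra if there are no weakly inaccessible cardinals. Every class can be replaced by a subset if and only if Vop\v{e}nka's principle holds. We also find the exact range of their flatness criterion and answer their question on exact cotorsion diagrams.
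\end{abstract}

\maketitle

\section*{Introduction}
\noindent
An abelian model structure is called \emph{flat} if its trivially cofibrant objects are the flat objects. Examples include the Gorenstein flat model structure of \v{S}aroch and \v{S}t'ov\'{\i}\v{c}ek \cite{SS20} and the flat model \cite{DLLMa} for the $\Q$-shaped derived category of Holm and J{\o}rgensen \cite{HJ21}. Di, Li, Liang and Ma \cite{DLLMb} recently gave a general construction, whose input is a set of projectively coresolved Gorenstein flat (PGF) diagrams on a Hom-finite, locally bounded category with a Serre functor. The purpose of this paper is to decide, for each hypothesis of their main theorem, whether it can be removed.

\textbf{Throughout this paper}, $\kk$ is a commutative ring, $A$ is a $\kk$-algebra and $\C$ is an arbitrary small $\kk$-linear category. We write $\lMod{\C,A}$ for the category of $\kk$-linear functors from $\C$ to left $A$-modules, and $\rMod{\C,A}$ for that of contravariant functors to right $A$-modules. The classes of projective, flat and cotorsion objects of $\lMod{\C,A}$ are $\Prj$, $\Flat$ and $\Cot$. We work in G\"odel--Bernays set theory with global choice.

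For a class $\G$ of Gorenstein projective objects, put
\[
\WG=\{\Omega^nG\mid G\in\G,\ n\in\mathbb{Z}\}^\perp
\quad\text{and}\quad
\M_\G=({}^\perp(\Cot\cap\WG),\,\WG,\,\Cot).
\]
By \cite[Theorem A(a)]{DLLMb}, $\M_\G$ is a flat model structure if $\C$ is as above and $\G$ is a set of PGF objects. Our first result removes the conditions on $\C$, identifies the exact condition on the members of $\G$, and gives a converse; see Theorem \ref{classification} and Corollary \ref{sets}.

\begin{intthm}\label{A}
For every $\C$ and $A$ the following statements hold.
\begin{enumerate}
\item[(a)] Let $\G$ be a set of Gorenstein projective objects. Then $\M_\G$ is a hereditary flat model structure if and only if all objects of $\G$ are Ding projective. This is the case for every set of PGF objects.
\item[(b)] Every flat model structure on $\lMod{\C,A}$ is $\M_\G$ for a class $\G$ of Ding projective objects. Flat model structures correspond bijectively, with the same trivial objects, to the projective model structures in which all flat objects are trivial.
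\end{enumerate}
\end{intthm}

The projective model structures attached to $\G$ were studied by Slaftsos and Vit\'oria \cite{SV26}. Sufficiency in (a) is a short variation on arguments in \cite{SS20,DLLMb}. The main point is the passage from flat to projective models in (b). It uses a theorem of Neeman \cite{Ne08}, in the spirit of the comparison of particular models on chain complexes by Estrada and Gillespie \cite{EG19}.

The second half of \cite[Theorem A]{DLLMb} is a flatness criterion, proved there for Hom-finite categories with nilpotent pseudo-radical $\rr$. Its exact range is as follows; see \ref{stalk} for the notation and Theorem \ref{flat} for the proof.

\begin{intthm}\label{B}
Let $\C$ have the strong retraction property. The following statements are equivalent.
\begin{enumerate}
\item[(i)] For every $\kk$-algebra $A$, an object $X$ of $\lMod{\C,A}$ is flat exactly when $\hH(X)=0$ and $C_q(X)$ is flat for all $q\in\C$.
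\item[(ii)] The ideal $\rr$ is T-nilpotent.
\end{enumerate}
\end{intthm}

It remains to consider the hypothesis that $\G$ is a set. This is the hardest one, and it is the subject of our main result; see Theorems \ref{positive}, \ref{negative} and \ref{vopenka}.

\begin{intthm}\label{C}
Let $R$ be the free algebra on a countably infinite set over a field, and $\Ch(R)$ its category of chain complexes.
\begin{enumerate}
\item[(a)] If the weak Vop\v{e}nka principle holds, then $\M_\G$ is a flat model structure for all $\C$ and $A$ and every class $\G$ of Ding projective objects.
\item[(b)] If there are no weakly inaccessible cardinals, then there is a class $\G$ of PGF objects in $\Ch(R)$ such that $\M_\G$ is not a model structure.
\item[(c)] Vop\v{e}nka's principle is equivalent to the statement that every class $\G$ of PGF objects in $\Ch(R)$ has a subset $\G_0$ with $\W_{\G_0}=\WG$.
\item[(d)] With no additional axiom, $\Ch(R)$ carries a proper class of flat model structures.
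\end{enumerate}
\end{intthm}

Thus the theorem of \cite{DLLMb}, with ``class'' in place of ``set'', is independent of the usual axioms, provided that the weak Vop\v{e}nka principle is consistent.

Part (a) and one implication of (c) are deduced from work of Casacuberta, Guti\'errez and Rosick\'y \cite{CGR14} and of Casacuberta and Guti\'errez \cite{CG24}. They showed that, under these principles, colocalizing subcategories are reflective and localizing subcategories are coreflective, and they asked whether large cardinals are really needed. Necessity is proved in \cite{CG24}, building on Prze\'zdziecki \cite{Pr14}, for subcategories closed under products and fibres. The example there is not closed under suspension, so it says nothing about thick classes such as $\WG$. Our constructions settle the question of necessity for derived categories of rings (Corollary \ref{derived}). For the related undecidability of the completeness of general cotorsion pairs, see Cox \cite{Co22}.

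\begin{equation*}
\ast\ \ \ast\ \ \ast
\end{equation*}

Finally, we turn to $\Q$-shaped diagrams. For $A$ of finite weak global dimension, \cite[Section 6]{DLLMb} describes the cofibrant objects of the flat model and shows that the modules $K_q(X)$ are cotorsion when $X$ is exact and cotorsion. The last remark of that paper asks whether the latter holds for all $A$. It does; see Theorems \ref{periodic} and \ref{semiflat}.

\begin{intthm}\label{D}
Let $\Q$ be as in \ref{setup}, let $A$ be any $\kk$-algebra and let $X\in\lMod{\Q,A}$.
\begin{enumerate}
\item[(a)] $X$ is cotorsion if and only if each $X(q)$ is cotorsion. If $X$ is exact and cotorsion, then each $K_q(X)$ is cotorsion.
\item[(b)] $X$ is cofibrant in the flat model for the $\Q$-shaped derived category if and only if $\Tor_1^{\Q,A}(Y,X)=0$ for every exact $Y\in\rMod{\Q,A}$.
\end{enumerate}
\end{intthm}

\section{Preliminaries}
\noindent
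In this section, we fix terminology and state the known results on which we rely. Complexes are indexed homologically, and $\pr X$ denotes a projective resolution of $X$.

\begin{ipg}[\bf Cotorsion pairs]\label{pairs}
The symbol $\perp$ refers to $\Ext^1$. A cotorsion pair $(\X,\Y)$ is \emph{complete} if every object $M$ fits into exact sequences
\[
0\to Y\to X\to M\to0\quad\text{and}\quad 0\to M\to Y'\to X'\to0
\]
with $X,X'\in\X$ and $Y,Y'\in\Y$. It is \emph{hereditary} if $\Y$ is closed under cokernels of monomorphisms, or equivalently if $\X$ is closed under kernels of epimorphisms. The pair $(\Flat,\Cot)$ is complete and hereditary \cite[Theorem A.3]{HJ21}.

A \emph{filtration} of $Y$ is a continuous well-ordered chain $(Y_j)$ of subobjects running from $0$ to $Y$. The quotients $Y_{j+1}/Y_j$ are its \emph{layers}. We use two standard facts; see \cite[Chapters 5 and 6]{GT12}.
\begin{enumerate}
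\item[(a)] (Eklof--Trlifaj) For a set $\Se$, the pair $({}^\perp(\Se^\perp),\Se^\perp)$ is complete. Each object of its left class is a summand of an object filtered with layers in $\Se\cup\Prj$.
\item[(b)] (Salce) Let $\Y$ contain the injectives and be closed under extensions and summands, and put $\X={}^\perp\Y$. If one of the two kinds of sequences above exists for all $M$, then $(\X,\Y)$ is a complete cotorsion pair.
\end{enumerate}
\end{ipg}

\begin{ipg}[\bf Abelian model structures]
A class is \emph{thick} if it is closed under summands and has the two-out-of-three property for short exact sequences. By Hovey \cite{Ho02}, an abelian model structure is the same as a triple $(\X,\W,\Y)$ in which $\W$ is thick and $(\X,\W\cap\Y)$ and $(\X\cap\W,\Y)$ are complete cotorsion pairs. The three classes consist of the cofibrant, trivial and fibrant objects. The structure is \emph{hereditary} if both pairs are. It is \emph{flat} if $\X\cap\W=\Flat$, and \emph{projective} if $\X\cap\W=\Prj$.
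\end{ipg}

\begin{ipg}[\bf Gorenstein objects]\label{gorenstein}
Let $P$ be an acyclic complex of projectives and $G=\Coker(P_1\to P_0)$. The object $G$ is called
\begin{itemize}
\item \emph{Gorenstein projective} if $\Hom(P,L)$ is acyclic for all projective $L$;
\item \emph{Ding projective} \cite{DLM09} if $\Hom(P,L)$ is acyclic for all flat $L$;
\item \emph{PGF} \cite{SS20} if $E\otimes_{\C,A}P$ is acyclic for all injective $E\in\rMod{\C,A}$.
\end{itemize}
For Gorenstein projective $G$, the complex $P=P^G$ is unique up to homotopy equivalence, and $\Omega^nG=\Coker(P_{n+1}\to P_n)$. The groups $\Ext^1(\Omega^nG,X)$ are the homology groups of $\Hom(P^G,X)$. Hence
\[
\WG=\{X\mid \Hom(P^G,X)\text{ is acyclic for all }G\in\G\}.
\]
This class is thick and contains the projectives and the injectives. It contains $\Flat$ if and only if all objects of $\G$ are Ding projective.
\end{ipg}

\begin{ipg}[\bf Flat and cotorsion complexes]\label{known}
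The following statements hold in $\lMod{\C,A}$.
\begin{enumerate}
\item[(a)] If $P$ is a complex of projectives and $K$ is an acyclic complex with flat cycles, then $\Hom(P,K)$ is acyclic. Every complex $F$ of flat objects fits into an exact sequence $0\to K\to P\to F\to0$ with such $K$ and $P$ \cite[Proposition 8.1 and Theorem 8.6]{Ne08}.
\item[(b)] The cycles of an acyclic complex of cotorsion objects are cotorsion \cite{BCE20}.
\item[(c)] If $G$ is PGF and $L$ is flat, then $\Ext^1(G,L)=0$ \cite[Theorem 4.4]{SS20}. Thus PGF objects are Ding projective.
\end{enumerate}
In (a), the map $P\to F$ of \cite{Ne08} is made surjective by adding a contractible complex of projectives.

The references treat unital rings, and the general case follows. Put $\Lambda=\bigoplus_{p,q}\C(p,q)\otimes_\kk A$ and let $\Lambda_1=\kk\oplus\Lambda$ be its unitalization. Then $\lMod{\C,A}$ is the category of $\Lambda_1$-modules $X$ with $\Lambda X=X$. Its inclusion has the exact right adjoint $X\mapsto\Lambda X$, which has the exact right adjoint $X\mapsto\prod_qX(q)$. So the first two functors preserve projective and flat objects, which gives (a). The third therefore preserves and reflects cotorsion objects, which gives (b). Finally, $E\Lambda$ is injective in $\rMod{\C,A}$ for each injective right $\Lambda_1$-module $E$. Hence PGF objects are PGF over $\Lambda_1$, which gives (c).
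\end{ipg}

\begin{lem}\label{bounded}
Let $P$ be a complex of projectives and $Y$ a complex. Then $\Hom(P,Y)$ is acyclic in each of the following cases.
\begin{enumerate}
\item[(a)] $Y_n=0$ for $n\gg0$, and $\Hom(P,Y_n)$ is acyclic for all $n$.
\item[(b)] $Y_n=0$ for $n\ll0$, and $Y$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $Y$ is the limit of its bounded quotient complexes $Y_{\geqslant -m}$. So $\Hom(P,Y)$ is the limit of a tower of surjections of acyclic complexes. In (b), a null-homotopy of a chain map from a shift of $P$ to $Y$ is built by induction, starting in the lowest degree of $Y$.
\end{proof}

\section{A criterion for flatness}
\noindent
In this section, we prove Theorem \ref{B}.

\begin{ipg}[\bf Stalk functors]\label{stalk}
Assume that $\C$ has the \emph{strong retraction property} \cite{HJ21}. Thus $\C$ has an ideal $\rr$ with $\rr(p,q)=\C(p,q)$ for $p\ne q$ and $\C(q,q)=\kk\,\mathrm{id}_q\oplus\rr(q,q)$, where $\kk\,\mathrm{id}_q\cong\kk$. Put $S\{q\}=\C(-,q)/\rr(-,q)$ and
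\[
C_q(X)=S\{q\}\otimes_\C X,\qquad \hH(X)=\Tor_1^\C(S\{q\},X),\qquad S'_q(N)=S\{q\}\otimes_\kk N,
\]
for $X\in\lMod{\C,A}$ and a right $A$-module $N$. We call $\rr$ \emph{T-nilpotent} if, for every sequence of morphisms $r_n\colon q_n\to q_{n-1}$ $(n\geqslant1)$ in $\rr$, some composite $r_1\cdots r_n$ is zero.
\end{ipg}

\begin{lem}\label{tor}
One has $\Tor_1^{\C,A}(S'_q(N),X)=0$ for all right $A$-modules $N$ if and only if $\hH(X)=0$ and $C_q(X)$ is flat.
\end{lem}

\begin{proof}
The sequence $0\to\rr(-,q)\to\C(-,q)\to S\{q\}\to0$ splits objectwise, so it stays exact under $-\otimes_\kk A$. Hence
\[
\Tor_1^{\C,A}(S'_q(A),X)\cong\Ker(\rr(-,q)\otimes_\C X\to X(q))\cong\hH(X).
\]
The functor $S'_q$ is exact, and $S'_q(N)\otimes_{\C,A}X\cong N\otimes_AC_q(X)$. So an epimorphism $A^{(I)}\to N$ yields an exact sequence
\[
\hH(X)^{(I)}\to\Tor_1^{\C,A}(S'_q(N),X)\to\Tor_1^A(N,C_q(X))\to0.
\]
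The assertion follows from these two displays.
\end{proof}

\begin{thm}\label{flat}
If $\rr$ is T-nilpotent, then $X\in\lMod{\C,A}$ is flat if and only if $\hH(X)=0$ and $C_q(X)$ is flat for all $q$. If $\rr$ is not T-nilpotent, this criterion fails for $A=\kk[t]$.
\end{thm}

\begin{proof}
Let $\rr$ be T-nilpotent. Every nonzero $Y\in\rMod{\C,A}$ has a nonzero element $y\in Y(q)$ killed by $\rr(-,q)$, since otherwise we could choose an infinite sequence in $\rr$ with nonzero composites. The subobject generated by $y$ is $S'_q(yA)$. Thus every $Y$ has a filtration with layers of the form $S'_q(N)$. As $\Tor$ commutes with direct limits, the criterion follows from Lemma \ref{tor}.

Now let $(r_n)$ be a sequence in $\rr$ with all $r_1\cdots r_n$ nonzero. Following Bass \cite{Ba60}, consider
\[
B=\varinjlim\big(\C(q_0,-)\to\C(q_1,-)\to\cdots\big),
\]
where the maps are given by precomposition with the $r_n$. It is flat in $\lMod{\C,\kk}$, so $\hH(B)=0$. It is nonzero because $\mathrm{id}_{q_0}$ survives. Also $C_q(B)=0$, because $C_q$ kills the transition maps. Let $t$ act on $B$ by zero. Then $B$ satisfies the criterion over $\kk[t]$. But it is not flat, since $t$ acts injectively on projective, and hence on flat, objects of $\lMod{\C,\kk[t]}$.
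\end{proof}

For the path category of a quiver, T-nilpotence says that the quiver is left rooted. So Theorem \ref{flat} contains both the criterion of \cite{DLLMb} and that of Enochs, Oyonarte and Torrecillas \cite{EOT04}.

\section{Classification of flat model structures}
\noindent
In this section, we prove Theorem \ref{A}. A flat model structure with trivial class $\W$ is necessarily $({}^\perp(\Cot\cap\W),\W,\Cot)$. It is hereditary, since $\Cot$ and $\W$ are closed under cokernels of monomorphisms.

\begin{lem}\label{replace}
Let $(\X,\W,\Cot)$ be a flat model structure. Every $X\in\X$ fits into an exact sequence $0\to L\to G\to X\to0$ with $L$ flat and $G\in{}^\perp\W$.
\end{lem}

\begin{proof}
Each object of $\X$ embeds in an object of $\W\cap\Cot$ with cokernel in $\X$. The larger object lies in $\X\cap\W=\Flat$. Iterating this and splicing with a projective resolution, we get an acyclic complex $F$ of flat objects with $Z_0F=X$ and all cycles in $\X$. Choose $0\to K\to P\to F\to0$ as in \ref{known}(a). Then $P$ is acyclic and the sequences
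\[
0\to Z_nK\to Z_nP\to Z_nF\to0
\]
are exact, with $Z_nK$ flat. It suffices to show that $\Hom(P,W)$ is acyclic for every $W\in\W$, for then $G=Z_0P$ is as required.

If $W\in\W\cap\Cot$, this holds because every $Z_nP$ lies in $\X$.

Next let $W$ be flat. There is an acyclic complex $0\to W\to C_0\to C_{-1}\to\cdots$ with flat cycles and with all $C_n$ flat and cotorsion. By \ref{known}(a), the map $\Hom(P,W)\to\Hom(P,C)$ is a quasi-isomorphism. Its target is acyclic by the first case and Lemma \ref{bounded}(a).

For arbitrary $W\in\W$, choose $0\to W\to C\to L\to0$ with $C$ cotorsion and $L$ flat. Then $C\in\W\cap\Cot$, and the two previous cases finish the proof.
\end{proof}

\begin{thm}\label{classification}
For a class $\W$ in $\lMod{\C,A}$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\W$ is the class of trivial objects of a flat model structure.
\item[(ii)] $\W$ is thick, it contains $\Flat$, and $({}^\perp\W,\W)$ is a complete cotorsion pair.
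\item[(iii)] $\W$ contains $\Flat$ and is the class of trivial objects of a projective model structure.
\item[(iv)] $\W=\WG$ for a class $\G$ of Ding projective objects, and $({}^\perp\WG,\WG)$ is complete.
\end{enumerate}
In this case, $X$ is cofibrant in the flat model structure if and only if there is an exact sequence $0\to X\to L\to G\to0$ with $L$ flat and $G\in{}^\perp\W$.
\end{thm}

\begin{proof}
(i)$\implies$(ii): The class $\W$ is thick and contains the flat and the injective objects. Given $M$, choose an epimorphism $X\to M$ with $X$ cofibrant and kernel in $\W$. Compose it with the epimorphism $G\to X$ of Lemma \ref{replace}. The composite has its kernel in $\W$, so \ref{pairs}(b) applies.

(ii)$\implies$(i): Put $\X={}^\perp(\Cot\cap\W)$. Given $M$, choose embeddings $M\subseteq W\subseteq C$ with $W\in\W$, $W/M\in{}^\perp\W$, $C\in\Cot$ and $C/W$ flat. Then $C\in\Cot\cap\W$ and $C/M\in\X$. By \ref{pairs}(b), $(\X,\Cot\cap\W)$ is a complete cotorsion pair. Clearly $\Flat\subseteq\X\cap\W$. If $X\in\X\cap\W$, choose $0\to C'\to L\to X\to0$ with $L$ flat and $C'$ cotorsion. Then $C'\in\W$, so the sequence splits and $X$ is flat.

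(ii)$\implies$(iii) and (iv): Put $\G={}^\perp\W$. A projective presentation of an object of $\G\cap\W$ has its kernel in $\W$, and so it splits. Thus $\G\cap\W=\Prj$, which gives (iii). By completeness, each $G\in\G$ embeds in an object of $\G\cap\W=\Prj$ with cokernel in $\G$. Moreover, $\G$ is closed under syzygies because the pair is hereditary. So $G$ is a cycle of an acyclic complex of projectives with all cycles in $\G$. As $\Flat\subseteq\W$, the object $G$ is Ding projective. Finally, $\W\subseteq\WG\subseteq\G^\perp=\W$.

The implication (iii)$\implies$(ii) holds by definition, and (iv)$\implies$(ii) holds by \ref{gorenstein}.

For the last assertion, let $X$ be cofibrant and choose $0\to X\to W\to G\to0$ with $W\in\W$ and $G\in{}^\perp\W$. Then $W$ is cofibrant and trivial, hence flat. The converse holds because cofibrant objects are closed under kernels of epimorphisms.
\end{proof}

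\begin{cor}\label{sets}
Let $\G$ be a class of Gorenstein projective objects. Then $\M_\G$ is an abelian model structure if and only if $\G$ consists of Ding projective objects and $({}^\perp\WG,\WG)$ is complete. Such a structure is flat and hereditary. The completeness is automatic if $\G$ is a set.
\end{cor}

\begin{proof}
If $\M_\G$ is a model structure, its trivially cofibrant objects form the class ${}^\perp\Cot=\Flat$. Now apply Theorem \ref{classification}, \ref{gorenstein} and \ref{pairs}(a).
\end{proof}

\section{Flat model structures given by proper classes}
\noindent
In this section, we prove the positive parts of Theorem \ref{C}.

\begin{ipg}[\bf Vop\v{e}nka's principles]\label{principles}
A \emph{graph} is a set with a binary relation. A class of graphs is \emph{rigid} if the only homomorphisms between its members are the identities. \emph{Vop\v{e}nka's principle} says that no proper class of graphs is rigid. The \emph{weak Vop\v{e}nka principle} says that the opposite of the ordered class of ordinals has no full embedding into the category of graphs; see \cite[Chapter 6]{AR94}. The second principle is strictly weaker than the first \cite{Wi20}.

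Let $\mathsf{T}$ be the homotopy category of a stable combinatorial model category. A triangulated subcategory of $\mathsf{T}$ is \emph{localizing} if it is closed under coproducts, and \emph{colocalizing} if it is closed under products. We use the following results.
\begin{enumerate}
\item[(a)] Under the weak Vop\v{e}nka principle, every colocalizing subcategory of $\mathsf{T}$ is reflective \cite[Corollary 3.4]{CG24}.
\item[(b)] If $\D$ is a reflective colocalizing subcategory, then every $Y$ lies in a triangle $T\to Y\to D\to\Sigma T$ with $D\in\D$ and $\mathsf{T}(T,\D)=0$ \cite[Theorem 1.4]{CGR14}.
\item[(c)] Under Vop\v{e}nka's principle, every localizing subcategory of $\mathsf{T}$ is coreflective and is generated by one object \cite[Theorem 3.9]{CGR14}.
\end{enumerate}
They apply to the homotopy category $\K(\Prj)$ of complexes of projective objects, by the contraderived model structure of \cite[Section 7]{PS22}.
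\end{ipg}

\begin{thm}\label{positive}
Let $\G$ be a class of Ding projective objects in $\lMod{\C,A}$.
\begin{enumerate}
\item[(a)] Under the weak Vop\v{e}nka principle, $\M_\G$ is a flat model structure.
\item[(b)] Under Vop\v{e}nka's principle, $\WG=\W_{\G_0}$ for some subset $\G_0$ of $\G$.
\end{enumerate}
\end{thm}

\begin{proof}
(a). Let $\D$ be the colocalizing subcategory of all $Y\in\K(\Prj)$ such that $\Hom(P^G,Y)$ is acyclic for every $G\in\G$. Given an object $M$, choose a triangle $T\to\pr M\to D\to\Sigma T$ as in \ref{principles}(a) and (b).

If $W\in\WG$, then $\pr W\in\D$ by Lemma \ref{bounded}(b). So $\Hom(T,\pr W)$ is acyclic, and by the same lemma so is $\Hom(T,W)$. Taking for $W$ an injective cogenerator, we see that $T$ is acyclic. Hence $N=\Coker(T_1\to T_0)$ lies in ${}^\perp\WG$.

The composite $T\to\pr M\to M$ factors as
\[
T\longrightarrow T_{\geqslant0}\longrightarrow N\xrightarrow{\ g\ }M.
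\]
For $G\in\G$, the functor $\Hom(P^G,-)$ sends the whole composite to a quasi-isomorphism, by Lemma \ref{bounded}(b) and because $D\in\D$. It does the same to the first two arrows, by Lemma \ref{bounded}(a) and (b) respectively. Therefore $\Hom(P^G,g)$ is a quasi-isomorphism. After adding a projective summand to $N$, we may assume that $g$ is an epimorphism. Its kernel then lies in $\WG$. By \ref{pairs}(b) the pair $({}^\perp\WG,\WG)$ is complete, and Corollary \ref{sets} applies.

(b). For subsets $\G_0$ of $\G$, consider the localizing subcategories of $\K(\Prj)$ generated by the $P^G$ with $G\in\G_0$. Their union is localizing. By \ref{principles}(c) it has a single generator, so it equals one of these subcategories. For the corresponding $\G_0$ we have $\W_{\G_0}=\WG$.
\end{proof}

\section{Construction of counterexamples}
\noindent
In this section, we complete the proof of Theorem \ref{C}. Here $\kk$ is a field and $R$ is the free $\kk$-algebra on a countably infinite set. We rename its generators as convenient.

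\begin{ipg}[\bf Chain complexes]\label{complexes}
The category $\Ch(R)$ is a diagram category satisfying all hypotheses of \cite[Theorem A]{DLLMb}. Every complex $G$ of projective modules is a PGF object of $\Ch(R)$ by \cite[Theorem B]{DLLMb}. Its syzygies $\Omega^nG$ may be taken to be the shifts $\Sigma^{-n}G$. Writing $[-,-]$ for homotopy classes of chain maps, we have $\Ext^1_{\Ch(R)}(G,X)\cong[G,\Sigma X]$. So for a class $\G$ of such complexes,
\[
\WG=\{X\in\Ch(R)\mid [G,\Sigma^nX]=0\text{ for all }G\in\G,\ n\in\mathbb{Z}\}.
\]
Modules are regarded as complexes in degree $0$.
\end{ipg}

Our first construction rests on the following idea. If a localization exists, then the operators obtained from $R$ by repeatedly inverting infinite matrices form a set. We shall produce a proper class of them.

\begin{ipg}[\bf Rational operations]\label{rational}
Let $(M_\lambda)$ be a family of $R$-modules indexed by a class. Let $\G$ be the class of all complexes $G$ of projective modules with $[G,\Sigma^nM_\lambda]=0$ for all $n$ and $\lambda$. Consider the condition
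\begin{enumerate}
\item[$(\dagger)$] for every set $I$ there is a chain map $R^{(I)}\to L_I$ with cone in $\G$, where $L_I$ is a complex of projective modules lying in $\WG$.
\end{enumerate}
Assume $(\dagger)$. Then $[L_I,W]\cong[R^{(I)},W]$ for all $W\in\WG$. In particular,
\[
[L_I,M_\lambda]=M_\lambda^I,\qquad [L_I,\Sigma^nM_\lambda]=0\ \ (n\neq0),\qquad [L_J,L_I]=\mathrm{H}_0(L_I)^J.
\]
A family of maps $f_\lambda\colon M_\lambda^I\to M_\lambda^J$, one for each $\lambda$, will be called \emph{rational} if all $f_\lambda$ are induced by one element of $[L_J,L_I]$.
\end{ipg}

\begin{lem}\label{closure}
If $\M_\G$ is a model structure, then $(\dagger)$ holds. Under $(\dagger)$, the following statements hold.
\begin{enumerate}
\item[(a)] Sums and composites of rational families are rational. So is the family given by any $J\times I$ matrix over $R$ with finitely many nonzero entries in each row.
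\item[(b)] A family $M_\lambda^I\to M_\lambda^J$ is rational if each of its components $M_\lambda^I\to M_\lambda$ is.
\item[(c)] If $(f_\lambda)$ is rational and every $f_\lambda$ is bijective, then $(f_\lambda^{-1})$ is rational.
\item[(d)] The rational families $M_\lambda\to M_\lambda$ are parametrized by a set.
\end{enumerate}
\end{lem}

\begin{proof}
The class $\WG$ contains all contractible complexes, so the objects of ${}^\perp\WG$ are complexes of projective modules. It also contains all $\Sigma^nM_\lambda$, so ${}^\perp\WG=\G$. If $\M_\G$ is a model structure, Corollary \ref{sets} gives exact sequences $0\to R^{(I)}\to L_I\to G_I\to0$ with $L_I\in\WG$ and $G_I\in\G$. They split degreewise, and $(\dagger)$ follows.

A matrix as in (a) is a map $R^{(J)}\to R^{(I)}$, and this extends up to homotopy to a map $L_J\to L_I$. The rest of (a) is clear. Statements (b) and (d) follow from $[L_J,L_I]=\mathrm{H}_0(L_I)^J$.

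For (c), let $\varphi\colon L_J\to L_I$ induce $(f_\lambda)$. Then $[\varphi,\Sigma^nM_\lambda]$ is bijective for all $n$ and $\lambda$, so the cone of $\varphi$ lies in $\G$. The cone also lies in $\WG$, so it is contractible. A homotopy inverse of $\varphi$ induces $(f_\lambda^{-1})$.
\end{proof}

A \emph{sequence} will be a function $s$ from an ordinal $\ell(s)$ to $\{0,1\}$. We write $s\subseteq t$ if $s$ is an initial segment of $t$, and $s|i$ for the initial segment of length $i$. The letters $\kappa$, $\lambda$ and $\nu$ denote infinite cardinals. The set-theoretic hypothesis that we need is the following:
\begin{enumerate}
\item[$(*)$] there are sequences $a_\kappa$ with $\ell(a_\kappa)=\kappa$, one for each $\kappa$, none of which is an initial segment of another.
\end{enumerate}

\begin{lem}\label{antichain}
If there are no weakly inaccessible cardinals, then $(*)$ holds.
\end{lem}

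\begin{proof}
Let $a_\kappa$ be the characteristic function of the following subset $U_\kappa$ of $\kappa$. Put $U_\omega=\emptyset$ and $U_{\nu^+}=\{0,\nu\}$. For singular $\kappa$, put $U_\kappa=\{1\}\cup c_\kappa$, where $c_\kappa$ is unbounded in $\kappa$ and has both order type and least element equal to $\operatorname{cf}\kappa$.

Suppose that $\kappa'<\kappa$ and $U_{\kappa'}=U_\kappa\cap\kappa'$. Intersecting with $\{0,1\}$ shows that both cardinals are successors or both are singular. In the first case they have the same predecessor, which is absurd. In the second case $c_{\kappa'}$ is a proper initial segment of $c_\kappa$. It has the same least element, and hence the same order type, which is again absurd.
\end{proof}

\begin{ipg}[\bf The modules $M_\lambda$]\label{modules}
Assume $(*)$. Let $T_\lambda$ be the infinite set of all sequences of length less than $\lambda$ that have no $a_\kappa$ as an initial segment. For $t\in T_\lambda$ and any $\kappa$, let $i_\kappa(t)<\kappa$ be the length of the longest common initial segment of $t$ and $a_\kappa$.

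The space $\kk^\kappa$ has dimension at least $2^\kappa$ modulo the eventually constant functions. Indeed, split $\kappa$ into $\kappa$ unbounded parts. The functions constant on each part form a copy of $\kk^\kappa$, which has dimension at least $2^\kappa$, and among them only the constants are eventually constant. There are $2^\kappa$ sequences $s$ with $\kappa\leqslant\ell(s)<\kappa^+$. So we may choose functions $b_s\in\kk^\kappa$, for these $s$, that are linearly independent modulo the eventually constant functions. We make this choice once for each $\kappa$.

On each $T_\lambda$ we now have two kinds of functions with values in $\kk$:
\begin{itemize}
\item for every $s$, the characteristic function $\varepsilon_s$ of $\{t\mid s\subseteq t\}$;
\item for $\kappa\leqslant\ell(s)<\kappa^+$, the function $\chi_s=b_s\circ i_\kappa$.
\end{itemize}

We claim that there is a linear endomorphism $\zeta$ of $\kk^{T_\lambda}$ with $\zeta(\chi_s)=\varepsilon_s$ for every infinite $s$. Since $\varepsilon_s=0$ on $T_\lambda$ when $\ell(s)\geqslant\lambda$, it suffices to show that a linear relation $\sum c_s\chi_s=0$ on $T_\lambda$ has $c_s=0$ whenever $\ell(s)<\lambda$. Fix $\kappa<\lambda$. By $(*)$, the sequences $a_\kappa|i$ with $i<\kappa$ lie in $T_\lambda$. We have $i_\kappa(a_\kappa|i)=i$. For $\kappa'\ne\kappa$, the value $i_{\kappa'}(a_\kappa|i)$ is eventually constant in $i$, because $a_\kappa$ and $a_{\kappa'}$ differ at some place. Evaluating the relation at the $a_\kappa|i$ therefore shows that
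\[
\sum_{\kappa\leqslant\ell(s)<\kappa^+}c_sb_s
\]
is eventually constant. Hence these $c_s$ vanish, which proves the claim.

Put $V=\kk^{T_\lambda}$ and $M_\lambda=V^{T_\lambda}$. As $T_\lambda$ is infinite, there is a linear isomorphism $\theta\colon M_\lambda\to V$. Functions in $\kk^{T_\lambda}$ act on $M_\lambda$ by pointwise multiplication, and $\kk^{T_\lambda}\otimes_\kk V$ is a subspace of $M_\lambda$. Name the generators of $R$ as $d$, $z$ and $e_s$, where $s$ runs over the finite sequences. They act on $M_\lambda$ as follows:
\begin{itemize}
\item $e_s$ is multiplication by $\varepsilon_s$;
\item $d$ sends $m$ to the constant function with value $\theta(m)$;
\item $z$ is any linear extension of the map $\chi\otimes v\mapsto\zeta(\chi)\,\theta^{-1}(v)$.
\end{itemize}
Since $\chi\,d(m)=\chi\otimes\theta(m)$, we obtain for every $\lambda$ and every infinite $s$ the following identity of operators on $M_\lambda$:
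\begin{equation}\label{key}
z\circ\chi_s\circ d=\varepsilon_s.
\end{equation}
\end{ipg}

\begin{thm}\label{negative}
Assume $(*)$. Let $\G$ be the class attached in \ref{rational} to the modules $M_\lambda$ of \ref{modules}. Then $(\dagger)$ fails. In particular, $\G$ is a class of PGF objects in $\Ch(R)$ for which $\M_\G$ is not a model structure.
\end{thm}

\begin{proof}
Suppose that $(\dagger)$ holds. We show by induction on $\ell(s)$ that multiplication by $\varepsilon_s$ is a rational family. For finite $s$ it is the action of $e_s$.

Let $\kappa\leqslant\ell(s)<\kappa^+$. By induction, the families
\[
f_i=\varepsilon_{a_\kappa|i}-\varepsilon_{a_\kappa|(i+1)}\qquad(i<\kappa)
\]
are rational. On every $T_\lambda$, the function $f_i$ is the characteristic function of $\{t\mid i_\kappa(t)=i\}$. Define
\[
\Phi\colon M_\lambda\times M_\lambda^{\kappa\times\NN}\to M_\lambda^{\kappa\times\NN},\qquad
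\Phi(m,n)_{i,j}=f_i\,n_{i,j-1}+(1-f_i)\,n_{i,j},
\]
where $\NN=\{0,1,\dots\}$ and $n_{i,-1}$ stands for $m$. This family is rational by Lemma \ref{closure}(a) and (b).

The map $\Phi$ acts separately at each point $t\in T_\lambda$. At $t$ it leaves the row $(n_{i,0},n_{i,1},\dots)$ unchanged if $i\ne i_\kappa(t)$. It replaces the row with index $i=i_\kappa(t)$ by $(m,n_{i,0},n_{i,1},\dots)$. So $\Phi$ is bijective for every $\lambda$, and the first component of $\Phi^{-1}(y)$ is the function
\[
t\mapsto y_{i_\kappa(t),0}(t).
\]
By Lemma \ref{closure}(c), $\Phi^{-1}$ is rational. Substituting $y_{i,j}=b_s(i)\,x$, we see that $x\mapsto\chi_sx$ is rational. By \eqref{key}, so is multiplication by $\varepsilon_s$. This completes the induction.

Now take $s=a_{\kappa^+}|\kappa$. Then $\varepsilon_s$ is nonzero on $M_\lambda$ exactly when $\lambda>\kappa$. As $\kappa$ varies, we get a proper class of distinct rational families. This contradicts Lemma \ref{closure}(d).
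\end{proof}

Our second construction starts from the linearization of graphs due to Prze\'zdziecki \cite{Pr14}. We modify it so that Ringel's simplification process \cite{Ri76} extends to transfinite filtrations.

\begin{ipg}[\bf The modules $N_\Gamma$]
Let $\mathcal{I}$ be a skeleton of the category of graphs that are at most countable. For a graph $\Gamma$, put
\[
V_\Gamma=\bigoplus_{D\in\mathcal{I}}\kk[\Hom(D,\Gamma)]
\quad\text{and}\quad N_\Gamma=V_\Gamma^{\NN}.
\]
A morphism $g\colon D\to D'$ of $\mathcal{I}$ gives an operator $g^*$ on $V_\Gamma$, which is precomposition on the summand of $D'$ and is zero on the other summands. As $\mathcal{I}$ has $2^{\aleph_0}$ morphisms, we can choose linearly independent elements $\beta_g\in\kk^\NN$, one for each $g$.

Name the generators of $R$ as $z,p_0,p_1,\dots$. For $x\in N_\Gamma$, let $p_nx$ be the constant function with value $x_n$. Let $z$ act by any linear map that sends $\beta_g\otimes v$ to the constant function with value $g^*v$, for all $g$ and $v$. This makes $N_\Gamma$ a nonzero $R$-module.

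For a class $\Se$ of graphs, let $\F(\Se)$ be the class of modules having a filtration whose nonzero layers are isomorphic to modules $N_\Gamma$ with $\Gamma\in\Se$.
\end{ipg}

\begin{lem}\label{brick}
Every $R$-linear map $f\colon N_\Gamma\to N_{\Gamma'}$ is induced by a finite linear combination of graph homomorphisms $\Gamma\to\Gamma'$.
\end{lem}

\begin{proof}
The constant functions form the image of $p_0$, so $f$ restricts to a linear map $f_0\colon V_\Gamma\to V_{\Gamma'}$. Commutation with the $p_n$ gives $f=f_0^\NN$. Commutation with $z$ then gives $f_0g^*=g^*f_0$ for all $g$. Thus $f_0$ is a natural transformation $\kk[\Hom(-,\Gamma)]\to\kk[\Hom(-,\Gamma')]$.

The rest is the argument of \cite{Pr14}. Such a transformation is determined by the images $y_D\in\kk[\Hom(D,\Gamma')]$ of the inclusions of the countable induced subgraphs $D\subseteq\Gamma$. These elements are compatible with restriction, so the size of the support of $y_D$ is nondecreasing in $D$. A countable union of countable subgraphs is countable, so this size attains a maximum at some $D_0$. Above $D_0$, restriction is a bijection of supports that preserves coefficients. The terms therefore glue to homomorphisms $\Gamma\to\Gamma'$.
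\end{proof}

\begin{lem}\label{wide}
Let $\Se$ be a rigid class of graphs.
\begin{enumerate}
\item[(a)] Let $\Gamma\in\Se$, and let $Y\in\F(\Se)$ have filtration $(Y_j)$. Every nonzero map $f\colon N_\Gamma\to Y$ lands in some $Y_{j+1}$ and induces an isomorphism onto $Y_{j+1}/Y_j$.
\item[(b)] The class $\F(\Se)$ is closed under kernels, cokernels, extensions and direct sums. Hence it is closed under summands and direct limits.
\end{enumerate}
\end{lem}

\begin{proof}
(a). For $y\in Y$, let $\rho(y)$ be the least $j$ with $y\in Y_j$. If $y\neq0$, this is a successor ordinal. No nonzero element of a layer is killed by all the $p_n$. Hence
\[
\rho(y)=\max_n\rho(p_ny),
\]
and the maximum is attained.

Suppose that there are $x^0,x^1,\ldots\in N_\Gamma$ with $\rho(fx^k)$ strictly increasing. Choose $n_k$ with $\rho(p_{n_k}fx^k)=\rho(fx^k)$, and define $x\in N_\Gamma$ by $x_k=x^k_{n_k}$. Then $p_kx=p_{n_k}x^k$, so $\rho(p_kfx)=\rho(fx^k)$ has no maximum in $k$. This contradicts the formula above. Therefore $\rho\circ f$ has a maximum $j+1$. The induced map to $Y_{j+1}/Y_j$ is nonzero, so it is an isomorphism by Lemma \ref{brick} and rigidity.

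(b). Closure under extensions and direct sums is clear. Call a submodule $U$ of a filtered module $Y\in\F(\Se)$ \emph{adapted} if, for each $j$, the image of $U\cap Y_{j+1}$ in $Y_{j+1}/Y_j$ is zero or everything. In that case the induced filtrations show that $U$ and $Y/U$ lie in $\F(\Se)$. A union of a chain of adapted submodules is adapted. The preimage of an adapted submodule of $Y/U$ is adapted in $Y$.

Let $f\colon X\to Y$ be a map in $\F(\Se)$, and let $(X_i)$ be the filtration of $X$. We show by induction that each $f(X_i)$ is adapted. Limit steps are clear. If $f(X_i)$ is adapted, then (a) applies to the induced map
\[
f_i\colon X_{i+1}/X_i\to Y/f(X_i).
\]
So $f_i$ is zero, or it maps isomorphically onto one layer. In both cases its image is adapted, and hence so is $f(X_{i+1})$. It follows that $\Coker f\in\F(\Se)$.

The image of $\Ker f\cap X_{i+1}$ in $X_{i+1}/X_i$ is $\Ker f_i$, which is zero or everything. So $\Ker f$ is adapted in $X$ and lies in $\F(\Se)$.
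\end{proof}

For a rigid class $\Se$, let $\mathsf{L}(\Se)$ be the class of complexes with all homology modules in $\F(\Se)$. By Lemma \ref{wide}(b), it is closed under shifts, extensions, summands and direct limits in $\Ch(R)$. It is also a localizing subcategory of the derived category $\D(R)$. Put $\G(\Se)=\{\pr N_\Gamma\mid\Gamma\in\Se\}$.

\begin{thm}\label{vopenka}
\leavevmode
\begin{enumerate}
\item[(a)] If Vop\v{e}nka's principle fails, there is a class $\G$ of PGF objects in $\Ch(R)$ with $\W_{\G_0}\neq\WG$ for every subset $\G_0$ of $\G$.
\item[(b)] There are pairwise distinct flat model structures on $\Ch(R)$ indexed by all infinite cardinals.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Se_0$ be a rigid set of graphs, and let $\Gamma'$ be any graph with $\pr N_{\Gamma'}\in{}^\perp\W_{\G(\Se_0)}$. By \ref{pairs}(a) we have ${}^\perp\W_{\G(\Se_0)}\subseteq\mathsf{L}(\Se_0)$, so $N_{\Gamma'}\in\F(\Se_0)$. The first nonzero layer is a submodule of $N_{\Gamma'}$. By Lemma \ref{brick}, there is thus a homomorphism $\Gamma\to\Gamma'$ for some $\Gamma\in\Se_0$.

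(a). Take $\G=\G(\Se)$ for a rigid proper class $\Se$. If $\Se_0$ is a subset of $\Se$ and $\Gamma'\in\Se\setminus\Se_0$, the first paragraph shows that $\pr N_{\Gamma'}\notin{}^\perp\W_{\G(\Se_0)}$. Hence $\W_{\G(\Se_0)}\neq\WG$.

(b). Every set carries a graph structure with no endomorphism but the identity \cite{VPH65}. Choose such a graph $\Gamma_\kappa$ of each cardinality $\kappa$. By Corollary \ref{sets}, the set $\G(\{\Gamma_\kappa\})$ gives a flat model structure. If the structures for $\kappa$ and $\kappa'$ agree, the first paragraph gives homomorphisms between $\Gamma_\kappa$ and $\Gamma_{\kappa'}$ in both directions. These are mutually inverse, so $\kappa=\kappa'$.
\end{proof}

Theorem \ref{C} now follows from Lemma \ref{antichain} and Theorems \ref{positive}, \ref{negative} and \ref{vopenka}. The same examples give the following result.

\begin{cor}\label{derived}
\leavevmode
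\begin{enumerate}
\item[(a)] The category $\D(R)$ has a proper class of localizing subcategories.
\item[(b)] All of them are coreflective if and only if Vop\v{e}nka's principle holds.
\item[(c)] If $(*)$ holds, then $\D(R)$ has a colocalizing subcategory that is not reflective.
\end{enumerate}
\end{cor}

\begin{proof}
(a). The subcategories $\mathsf{L}(\{\Gamma_\kappa\})$ are pairwise distinct, by the proof of Theorem \ref{vopenka}.

(b). One direction is \ref{principles}(c). For the other, let $\Se$ be a rigid proper class and $E$ an injective cogenerator. Suppose that $Y\to E$ is a coreflection onto $\mathsf{L}(\Se)$. For each $\Gamma\in\Se$, a nonzero map $N_\Gamma\to E$ factors through $Y$, and hence through $\mathrm{H}_0(Y)\in\F(\Se)$. By Lemma \ref{wide}(a), every $N_\Gamma$ is then isomorphic to a layer of one fixed filtration of $\mathrm{H}_0(Y)$. This is impossible, since the $N_\Gamma$ form a proper class of pairwise non-isomorphic modules.

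(c). As $R$ is hereditary, $\D(R)$ is the homotopy category of complexes of projective modules. Let $\G$ be as in Theorem \ref{negative}. The objects of this homotopy category that lie in $\WG$ form a colocalizing subcategory containing all $\pr M_\lambda$. If it were reflective, then \ref{principles}(b) and Lemma \ref{bounded}(b) would give $(\dagger)$.
\end{proof}

\begin{rmk}
We have not determined the exact strength of the statement that $\M_\G$ is a model structure for all classes $\G$ of PGF objects. It follows from the weak Vop\v{e}nka principle and implies the failure of $(*)$. Also, our algebra is noncommutative. So Corollary \ref{derived} does not decide the corresponding questions for spectra \cite{CG24} or for commutative rings \cite{BGS26}.
\end{rmk}

\section{Applications to Q-shaped derived categories}
\noindent
In this section, we prove Theorem \ref{D}.

\begin{ipg}[\bf Setup]\label{setup}
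We adopt the hypotheses of \cite[Section 6]{DLLMb}. Thus $\kk$ is noetherian and hereditary, and $\Q$ is Hom-finite and locally bounded, with a Serre functor $\mathbb{S}$, the strong retraction property and nilpotent pseudo-radical. Put $S\langle q\rangle=\Q(q,-)/\rr(q,-)$ and
\[
K_q=\Hom_\Q(S\langle q\rangle,-),\qquad \cH=\Ext^1_\Q(S\langle q\rangle,-).
\]
Let $F_q$ and $G_q$ be the left and right adjoints of evaluation at $q$. We need the following facts.
\begin{enumerate}
\item[(a)] One has $F_q\cong G_{\mathbb{S}q}$ and $\bigoplus_qG_q(N_q)\cong\prod_qG_q(N_q)$ \cite[Lemma 3.4 and Proposition 3.7]{HJ23}.
\item[(b)] Evaluation at $q$ and the functor $G_q$ preserve cotorsion objects \cite[Section 1]{DLLMa}.
\item[(c)] An object is \emph{exact} if and only if all $\cH$ vanish on it, and if and only if all $\hH$ do. The class $\E$ of exact objects is thick and contains the injectives and all $G_q(N)$ \cite[Theorems 6.1 and 7.1, Lemma 7.14]{HJ21}.
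\item[(d)] The class $\E$ is the trivial class of a flat model structure, whose homotopy category is the $\Q$-shaped derived category \cite{DLLMa,DLLMb}.
\end{enumerate}
The same facts hold in $\rMod{\Q,A}$.
\end{ipg}

For chain complexes the next result is due to Bazzoni, Cort\'es-Izurdiaga and Estrada \cite{BCE20}, and we reduce the general case to theirs. Related compatibility results for differential modules are given by Ma and Yang \cite{MY26}.

\begin{thm}\label{periodic}
An object $X$ of $\lMod{\Q,A}$ is cotorsion if and only if each $X(q)$ is cotorsion. If $X$ is exact and cotorsion, then each $K_q(X)$ is cotorsion.
\end{thm}

\begin{proof}
An object with a left resolution by cotorsion objects is cotorsion: splice the resolution with an injective coresolution and apply \ref{known}(b).

If $X$ is cotorsion, then so is each $X(q)$ by \ref{setup}(b). Conversely, let all $X(q)$ be cotorsion. The counits give an objectwise split epimorphism
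\[
\bigoplus_pF_p(X(p))\cong\prod_pG_{\mathbb{S}p}(X(p))\longrightarrow X.
\]
Its source is cotorsion and exact by \ref{setup}. So its kernel again has cotorsion values. By iteration we get a resolution $\cdots\to Y_1\to Y_0\to X\to0$ in which each $Y_n$ is a product of objects $G_p(N)$ with $N$ cotorsion. Hence $X$ is cotorsion.

If $X$ is also exact, then all syzygies in this resolution are exact. So $\cH$ vanishes on them, and the resolution stays exact under $K_q$. By adjunction, $K_qG_p(N)\cong\Hom_\kk(S\langle q\rangle(p),N)$, which is $N$ or $0$. Thus each $K_q(Y_n)$ is cotorsion, and therefore so is $K_q(X)$.
\end{proof}

\begin{thm}\label{semiflat}
An object $X$ of $\lMod{\Q,A}$ lies in ${}^\perp(\Cot\cap\E)$ if and only if $\Tor_1^{\Q,A}(Y,X)=0$ for every exact $Y\in\rMod{\Q,A}$.
\end{thm}

\begin{proof}
Write $(-)^+=\Hom_\kk(-,I)$ for an injective cogenerator $I$ of $\kk$-modules. Then
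\[
\Ext^1(X,Y^+)\cong\Tor_1^{\Q,A}(Y,X)^+\cong\Ext^1(Y,X^+).
\]
In particular, $Y^+$ is always cotorsion. Moreover, $(-)^+$ preserves exact objects, by \ref{setup}(c) and the isomorphism $\cH((-)^+)\cong\hH(-)^+$. This gives the ``only if'' part, which is implicit in \cite[Section 6]{DLLMb}.

For the converse, use Theorem \ref{classification} to choose $0\to X\to W\to G\to0$ with $W\in\E$ and $G\in{}^\perp\E$. The object $G$ satisfies the $\Tor$ condition by the first part, and hence so does $W$. Thus $W^+$ is exact and $\Ext^1(Y,W^+)=0$ for all exact $Y$. An embedding of $W^+$ into an injective object has an exact cokernel, so it splits. Therefore $W^+$ is injective and $W$ is flat. The last assertion of Theorem \ref{classification} shows that $X$ is cofibrant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR94}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser., vol.~189, Cambridge Univ. Press, 1994.

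\bibitem{BGS26}
S.~Balchin, J.~O.~G\'omez, and G.~Stevenson, \emph{The importance of being isolated}, preprint, arXiv:2605.19617.

\bibitem{Ba60}
H.~Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

\bibitem{BCE20}
S.~Bazzoni, M.~Cort\'es-Izurdiaga, and S.~Estrada, \emph{Periodic modules and acyclic complexes}, Algebr. Represent. Theory \textbf{23} (2020), 1861--1883.

\bibitem{CG24}
C.~Casacuberta and J.~J.~Guti\'errez, \emph{Homotopy reflectivity is equivalent to the weak Vop\v{e}nka principle}, arXiv:2410.21244.

\bibitem{CGR14}
C.~Casacuberta, J.~J.~Guti\'errez, and J.~Rosick\'y, \emph{Are all localizing subcategories of stable homotopy categories coreflective?}, Adv. Math. \textbf{252} (2014), 158--184.

\bibitem{Co22}
S.~Cox, \emph{Salce's problem on cotorsion pairs is undecidable}, Bull. Lond. Math. Soc. \textbf{54} (2022), 1363--1374.

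\bibitem{DLLMa}
Z.~Di, L.~Li, L.~Liang, and Y.~Ma, \emph{Flat model structures and Gorenstein objects in functor categories}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{156} (2026), 343--363.

\bibitem{DLLMb}
Z.~Di, L.~Li, L.~Liang, and Y.~Ma, \emph{Flat models for Q-shaped derived categories via PGF objects}, preprint, arXiv:2607.29074.

\bibitem{DLM09}
N.~Ding, Y.~Li, and L.~Mao, \emph{Strongly Gorenstein flat modules}, J. Aust. Math. Soc. \textbf{86} (2009), 323--338.

\bibitem{EOT04}
E.~Enochs, L.~Oyonarte, and B.~Torrecillas, \emph{Flat covers and flat representations of quivers}, Comm. Algebra \textbf{32} (2004), 1319--1338.

\bibitem{EG19}
S.~Estrada and J.~Gillespie, \emph{The projective stable category of a coherent scheme}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{149} (2019), 15--43.

\bibitem{GT12}
R.~G\"obel and J.~Trlifaj, \emph{Approximations and endomorphism algebras of modules}, second ed., De Gruyter Exp. Math., vol.~41, Walter de Gruyter, 2012.

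\bibitem{HJ21}
H.~Holm and P.~J{\o}rgensen, \emph{The $Q$-shaped derived category of a ring}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 3263--3316.

\bibitem{HJ23}
H.~Holm and P.~J{\o}rgensen, \emph{The $Q$-shaped derived category of a ring---compact and perfect objects}, Trans. Amer. Math. Soc. \textbf{377} (2024), 3095--3128.

\bibitem{Ho02}
M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

\bibitem{MY26}
Y.~Ma and P.~Yang, \emph{Model structures on the category of Q-shaped modules}, preprint, arXiv:2608.29267.

\bibitem{Ne08}
A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{PS22}
L.~Positselski and J.~\v{S}t'ov\'{\i}\v{c}ek, \emph{Derived, coderived, and contraderived categories of locally presentable abelian categories}, J. Pure Appl. Algebra \textbf{226} (2022), 106883.

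\bibitem{Pr14}
A.~J.~Prze\'zdziecki, \emph{An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. \textbf{257} (2014), 527--545.

\bibitem{Ri76}
C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem{SS20}
J.~\v{S}aroch and J.~\v{S}t'ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~23.

\bibitem{SV26}
A.~Slaftsos and J.~Vit\'oria, \emph{Relative $Q$-shaped homological algebra}, preprint, arXiv:2602.22986.

\bibitem{VPH65}
P.~Vop\v{e}nka, A.~Pultr, and Z.~Hedrl\'{\i}n, \emph{A rigid relation exists on any set}, Comment. Math. Univ. Carolin. \textbf{6} (1965), 149--155.

\bibitem{Wi20}
T.~M.~Wilson, \emph{Weak Vop\v{e}nka's Principle does not imply Vop\v{e}nka's Principle}, Adv. Math. \textbf{363} (2020), 106986.

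\end{thebibliography}

\end{document}
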